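\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defin}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}

\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}

\title{Linear cycle covers and partitions of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A linear cycle is a cyclic sequence of at least three hyperedges in which consecutive hyperedges share exactly one vertex and there are no other intersections. Gy\'arf\'as and S\'ark\"ozy [\textit{Electron. J. Combin. 21 (2014) P2.36}] conjectured that the vertex set of every $r$-uniform hypergraph with independence number $\alpha$ can be partitioned into at most $\alpha$ linear cycles, vertices and subsets of hyperedges. Ergemlidze, Gy\H{o}ri and Methuku [\textit{Electron. J. Combin. 25 (2018) P2.29}] proved the covering version of the conjecture for $r=3$. In this paper, we settle the covering version for every $r$. We do not prove the partition conjecture itself, but we show that for $r=3$ there is a partition into at most $(3\alpha-1)/2$ parts.
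\end{abstract}

{\noindent{\bf Keywords}: hypergraph, linear cycle, cycle partition, independence number}

{\noindent{\bf AMS subject classifications:} 05C38, 05C65, 05C70}

\section{Introduction}

All hypergraphs in this paper are finite, and each hyperedge has at least two vertices. An \textit{$r$-graph} is a hypergraph whose hyperedges have exactly $r$ vertices, and a \textit{$[2,3]$-graph} is one whose hyperedges have two or three vertices. For $X\subseteq V(\cH)$, we write $\cH[X]$ for the hypergraph formed by $X$ and the hyperedges inside $X$, and we let $\cH-X=\cH[V(\cH)\setminus X]$. A set of vertices is \textit{independent} if it contains no hyperedge. The \textit{independence number} $\alpha(\cH)$ is the largest size of such a set.

A classical theorem of P\'osa \cite{Po} states that the vertex set of a graph $G$ can be partitioned into at most $\alpha(G)$ cycles, edges and vertices. Its conjectured extension to hypergraphs uses the following notions.

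\begin{defin}
A linear path of length $\ell\ge0$ is a sequence $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ of vertices and hyperedges such that $e_j=\{v_{j-1}\}\cup B_j$ and $v_j\in B_j$, where the sets $\{v_0\},B_1,\dots,B_\ell$ are pairwise disjoint. A linear cycle is a cyclic sequence of at least three hyperedges in which consecutive hyperedges share exactly one vertex, these shared vertices are distinct, and non-consecutive hyperedges are disjoint.
\end{defin}

From now on, paths and cycles are always linear, and their vertex set is the union of their hyperedges. We call $B_1,\dots,B_\ell$ the \textit{blocks} of the path. Note that the reverse of a path is a path, and that any vertex of the last block may be chosen as the endvertex. A \textit{piece} is a single vertex, a nonempty subset of a hyperedge, or the vertex set of a cycle. Let $\rho(\cH)$ be the smallest number of pieces that partition $V(\cH)$.

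\begin{conj}[Gy\'arf\'as and S\'ark\"ozy \cite{GS}]\label{conj}
Every $r$-graph $\cH$ satisfies $\rho(\cH)\le\alpha(\cH)$.
\end{conj}

The complete $3$-graph on five vertices attains equality, and it also shows why subsets of hyperedges have to be allowed. The conjecture appears in the surveys \cite{Gy,SS}, and the case $r=3$ has received the most attention. Gy\'arf\'as and S\'ark\"ozy \cite{GS} proved it for a weaker notion of cycle, and they showed that $\rho(\cH)$ is bounded by some function of $r$ and $\alpha(\cH)$. Gy\'arf\'as, Gy\H{o}ri and Simonovits \cite{GGS} verified it for $3$-graphs that contain no linear cycle. For arbitrary $3$-graphs, the following covering version is known.

\begin{thm}[Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM}]\label{egm}
The vertex set of every $3$-graph $\cH$ can be covered by at most $\alpha(\cH)$ pairwise edge-disjoint linear cycles, hyperedges and vertices.
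\end{thm}

Our first result settles the covering version for all uniformities. In fact, the hypergraph need not be uniform.

\begin{thm}\label{cover}
The vertex set of every hypergraph $\cH$ can be covered by at most $\alpha(\cH)$ pairwise edge-disjoint linear cycles, hyperedges and vertices.
\end{thm}

A cover of this kind does not directly give a partition, since a cycle that loses a vertex may need arbitrarily many pieces. As far as we know, no upper bound on $\rho(\cH)$ that is linear in $\alpha(\cH)$ has been published for $3$-graphs. Our second result gives one.

\begin{thm}\label{main}
Every $[2,3]$-graph $\cH$ with at least one vertex satisfies $\rho(\cH)\le\frac{3\alpha(\cH)-1}{2}$.
\end{thm}

This falls short of Conjecture \ref{conj} by a factor of less than $3/2$. It gives the conjectured bound for $3$-graphs with $\alpha(\cH)\le2$. We also obtain the conjectured bound for another class of $3$-graphs. The \textit{link} of a vertex $v$ in a $3$-graph is the graph of the pairs that form a hyperedge with $v$.

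\begin{prop}\label{forest}
If the link of every vertex of a $3$-graph $\cH$ is a forest, then $\rho(\cH)\le\alpha(\cH)$.
\end{prop}

The notion of a good set in the proof of Theorem \ref{main} is adapted from the work of Cheng, Gerbner, Hama Karim, Miao and Zhou \cite{CGHMZ} on the Tur\'an number of Berge paths, which refines an argument of Gy\H{o}ri, Katona and Lemons \cite{GKL}. They reroute a longest path to find a \textit{good set}, whose deletion is cheap enough for the induction. They allow good sets of several sizes, and they treat separately the case in which the path spans a component. We work with the independence number in place of the number of hyperedges, and our good sets consist of one or two pieces.

We use three further ideas from earlier work. Closing the longest possible initial segment of a longest path into a cycle is taken from \cite{EGM}. Lemma \ref{gates} is a version of the ``archipelago'' structure of Galliot, Gravier and Sivignon \cite{GaGrSi}, and we include a proof of the form we need. The search tree in the proof of Theorem \ref{cover} is a depth-first variant of the skeletons in \cite{GGS}.

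We prove Theorem \ref{cover} in Section \ref{seccover}. Section \ref{secpart} contains the proofs of Proposition \ref{forest} and Theorem \ref{main}.

\section{Proof of Theorem \ref{cover}}\label{seccover}

We run a depth-first search on $\cH$. To \textit{explore} a visited vertex $v$, we repeat the following step as long as possible. We choose a hyperedge $e\ni v$ whose other vertices are all unvisited, and call it a \textit{tree hyperedge}. We declare these vertices visited, call them \textit{children} of $v$, and explore them one after another. When no such hyperedge is left, $v$ is \textit{finished}. We start by visiting and exploring an arbitrary root. We then restart from an unvisited root until every vertex is finished.

The tree hyperedges that lead from a root to a vertex $a$ form a path $Q_a$. At the moment when $a$ finishes, every visited and unfinished vertex lies on $Q_a$.

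Let $f$ be a hyperedge, and let $a$ be its first vertex to finish. At that moment some other vertex of $f$ is visited and unfinished, thus $f\setminus\{a\}$ meets $Q_a$. Let $e$ be the last hyperedge of $Q_a$ that meets $f\setminus\{a\}$. If $|f\cap e|\ge2$, then $f$ contains two vertices of a tree hyperedge. Otherwise $f\cap e=\{u\}$ for some $u\ne a$, so $e$ is not the last hyperedge of $Q_a$. In this case $f$ and the part of $Q_a$ from $e$ onwards form a cycle $C_f$, and we say that $a$ \textit{sees} $u$ through $f$. Observe that $u$ finishes after $a$, and that $f$ is not a tree hyperedge.

We define a set $J$ by going through the vertices in the order in which they finish. A vertex is put into $J$ unless it shares a tree hyperedge with an earlier vertex of $J$ or is seen by an earlier vertex of $J$. By the previous paragraph, every hyperedge contains two vertices that are not both in $J$. Hence $|J|\le\alpha(\cH)$.

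Now we are ready to construct the cover.

\begin{proof}[\bf Proof of Theorem \ref{cover}]
As long as there are uncovered vertices, let $u$ be the one among them that finishes last. We add to the cover a member containing $u$, and we charge it to a vertex of $J$, by the first of the following rules that applies.
\begin{itemize}
\item If $u\in J$, we add $\{u\}$ and charge it to $u$.
\item If $u$ shares a tree hyperedge with an earlier vertex $a\in J$, we add this hyperedge and charge it to $a$. It is the last hyperedge of $Q_a$, because a vertex finishes after its children.
\item If $u$ is seen by $a\in J$ through $f$, we add $C_f$ and charge it to $a$.
\end{itemize}
In the last two cases, the tree hyperedges of the new member form a terminal segment of $Q_a$, and the first hyperedge of this segment contains $u$.

We show that no tree hyperedge is used twice. Suppose that the member added for $u$ and a later member added for $u'$ share a tree hyperedge $e$. Let $e_0$ and $e_0'$ be the first hyperedges of their segments. Both lie on the path of tree hyperedges from the root to $e$. Since the first member does not cover $u'\in e_0'$, the hyperedge $e_0'$ comes strictly before $e_0$. In particular, the second member is a cycle, and $u'$ is seen by the vertex $a'$ to which this member is charged.

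Let $c$ be the vertex that $e_0'$ shares with the next hyperedge of the path to $e$. Each of $u$ and $a'$ is either $c$ or a descendant of $c$. The vertex $u'$ belongs to $e_0'\setminus\{c\}$ and finishes after $a'$, so it finishes after $c$. Hence it finishes after $u$, which contradicts the choice of $u$.

Next, suppose that two members are charged to the same vertex $a$. Both contain $a$, so the later one is not $\{a\}$. The earlier one is not $\{a\}$ either, since after that step all vertices that finish after $a$ are covered. Thus both use the last hyperedge of $Q_a$, which we have excluded. Therefore the cover has at most $|J|$ members.

Finally, a hyperedge $f$ that is not a tree hyperedge can only be used in $C_f$, which is charged to the first vertex of $f$ to finish. So the members are pairwise edge-disjoint.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secpart}

We call a set $S\subseteq V(\cH)$ \textit{good} if, for some $t\ge1$, it can be partitioned into $t$ pieces and $\alpha(\cH-S)\le\alpha(\cH)-t$. We begin with a situation in which P\'osa's argument gives a good set with $t=1$.

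\begin{proof}[\bf Proof of Proposition \ref{forest}]
By induction, it is enough to find a good set. An isolated vertex is good, so we assume that there is none. We build a path with hyperedges $e_j=\{v_{j-1},w_j,v_j\}$ as follows. Given the endvertex $v_{j-1}$, we restrict its link to the vertices not yet on the path. If this forest has an edge, we let $w_j$ be a leaf and $v_j$ its neighbor. The process stops at a vertex $a=v_\ell$ such that every hyperedge $f\ni a$ meets one of the pairs $\{v_{j-1},w_j\}$. Let $j(f)$ be the largest index of such a pair, and choose $f$ so that $j=j(f)$ is smallest.

If $j=\ell$, let $S=e_\ell$. Otherwise $f\ne\{v_{j-1},w_j,a\}$ by the choice of $w_j$. Then $e_j,\dots,e_\ell,f$ is a cycle, and we let $S$ be its vertex set. In both cases, every hyperedge containing $a$ has a second vertex in $S$. Thus $a$ extends every independent set of $\cH-S$, and $S$ is good.
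\end{proof}

In general, a hyperedge at the end of a path may contain two vertices of an earlier hyperedge, and then it does not close a cycle. The next lemma describes this obstruction.

Let $\cG$ be a $[2,3]$-graph, let $a\in V(\cG)$, and let $K$ be the set of vertices that lie on some path from $a$. A pair $P\subseteq K\setminus\{a\}$ is a \textit{gate} if it is a block of every path from $a$ that meets $P$. Distinct gates are disjoint, and every gate lies in a hyperedge. If $P\cup\{b\}$ is a hyperedge of size three, we call $b$ an \textit{apex} of the pair $P$.

\begin{lemma}\label{gates}
The set $K$ can be partitioned into cells with the following properties.

\textbf{(i)} Every gate lies inside a cell that does not contain $a$, and no cell contains two gates.

\textbf{(ii)} Every hyperedge that meets $K$ either lies inside a cell, or consists of a gate and a vertex outside the cell of that gate.
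\end{lemma}

\begin{proof}[\bf Proof]
We use induction on the number of vertices. Suppose that a path from $a$ meets a hyperedge $f$, and take its shortest initial segment that meets $f$. Either this segment meets $f$ in one vertex and can be extended by $f$, or its last block is a pair inside $f$. In particular,
\begin{equation}\label{boundary}
\text{if $f$ meets $K$ and $f\not\subseteq K$, then $f\cap K$ is a gate.}
\end{equation}
So if there is no gate, then $K$ can be the only cell.

For a gate $P$, let $K_0$ be the set of vertices on paths from $a$ in $\cG-P$, and let $K_1=K\setminus K_0$. If $K_0=\{a\}$, then $P\cup\{a\}$ is the only hyperedge containing $a$. If this holds for every gate, then there is only one gate, and the cells $\{a\}$ and $K\setminus\{a\}$ will do by (\ref{boundary}). Hence we may fix a gate $P$ with $|K_0|\ge2$.

We partition $K_0$ by applying the induction hypothesis to $\cG-P$, and we call the gates of $\cG-P$ \textit{old}. Let $f$ be a hyperedge that meets $K_0$ and does not lie inside a cell. We claim that
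\begin{equation}\label{old}
\text{$f$ consists of $P$ and an apex, or of an old gate and a vertex outside its cell.}
\end{equation}
This is clear unless $|f\cap P|=1$. In that case no path from $a$ in $\cG-P$ can be extended by $f$, because $P$ is a gate. By the first observation of the proof, $f\setminus P$ is an old gate.

Next we show that if a path from $a$ in $\cG$ meets the cell $Z$ of an old gate $P'$, then its first hyperedge meeting $Z$ has block $P'$. Take a shortest counterexample. Its last hyperedge is $\{v\}\cup B$, where $B$ is the block, $v\notin Z$ and $B\ne P'$. By (\ref{old}), this hyperedge consists of a vertex of $Z$ and a pair $P''\ne P'$, which is $P$ or an old gate. Then $v\in P''$ and the other vertex of $P''$ is in $B$. So the path without its last hyperedge meets $P''$ but does not contain it. This contradicts either the minimality or the fact that $P$ is a gate.

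Therefore every old gate is a gate of $\cG$. Conversely, every gate of $\cG$ that meets $K_0$ is old. By (\ref{old}), a path from $a$ can pass from $K_0$ to $K_1$ only through a hyperedge with block $P$, and it can pass back only through a hyperedge whose block is an old gate.

Let $\cG_1$ be obtained from $\cG[K_1]$ by adding a new vertex $a'$ and the hyperedge $P\cup\{a'\}$. We have shown that if a path from $a$ meets $K_1$, then its part in $K_1$, preceded by $a'$, is a path in $\cG_1$. Every nontrivial path from $a'$ in $\cG_1$ arises in this way, since some path in $K_0$ leads from $a$ to an apex of $P$. Thus all vertices of $\cG_1$ lie on paths from $a'$, and the gates of $\cG_1$ are exactly the gates of $\cG$ inside $K_1$.

Since $|K_0|\ge2$, the induction hypothesis applies to $\cG_1$. After deleting $a'$, it gives a partition of $K_1$. The two partitions together satisfy \textbf{(i)}, and they satisfy \textbf{(ii)} by (\ref{boundary}) and (\ref{old}).
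\end{proof}

For the rest of the paper, we suppose that Theorem \ref{main} is false and let $\cH$ be a counterexample with the fewest vertices. Put $V=V(\cH)$ and $\alpha=\alpha(\cH)$. For $X\subseteq V$, let $\alpha(X)=\alpha(\cH[X])$, and let $\rho(X)$ be the smallest number of pieces of $\cH$ that partition $X$. By minimality,
\begin{equation}\label{ih}
2\rho(X)\le3\alpha(X)-1\qquad\text{whenever }\emptyset\ne X\subsetneq V.
\end{equation}
It follows that $\cH$ has no good set. Indeed, a good set made of $t$ pieces would give $2\rho(\cH)\le2t+\max\{0,3(\alpha-t)-1\}\le3\alpha-1$.

In the next two lemmas, $U\subsetneq V$ is a set with a \textit{cell system}. By this we mean a partition of $U$ into cells, some of which contain one distinguished pair, again called a gate. We require that each gate lies in a hyperedge of $\cH$, and that each hyperedge of $\cH[U]$ meeting two cells consists of a gate and a vertex outside its cell.

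Every $X\subseteq U$ inherits a cell system. Its cells are the nonempty intersections of $X$ with the cells of $U$, and its gates are those contained in $X$. Let $\sigma(X)$ be the largest size of an independent subset of $X$ that contains no gate. Observe that $\sigma(X)$ is the sum of the values of $\sigma$ on the cells of $X$, and that each of these values is at least $1$.

\begin{lemma}\label{one}
Let $Z$ be a nonempty subset of a cell.

\textbf{(i)} We have $2\rho(Z)\le3\sigma(Z)+1$.

\textbf{(ii)} If $b\in V\setminus Z$ is an apex of the gate of this cell, then $2\rho(T)\le3\sigma(Z)-1$ holds for $T=Z$ or for $T=Z\cup\{b\}$.
\end{lemma}

\begin{proof}[\bf Proof]
If $Z$ contains no gate, then $\alpha(Z)=\sigma(Z)$ and both statements follow from (\ref{ih}). Let $P\subseteq Z$ be the gate. For $x\in P$ we have $\alpha(Z\setminus\{x\})\le\sigma(Z)$. Using $\{x\}$ as a piece, we obtain \textbf{(i)} from (\ref{ih}).

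To prove \textbf{(ii)}, add $P$ to $\cH[Z]$ as a hyperedge. The resulting $[2,3]$-graph has independence number $\sigma(Z)$ and fewer vertices than $\cH$. Hence it can be partitioned into at most $(3\sigma(Z)-1)/2$ pieces. If one of them is a cycle that uses the hyperedge $P$, we replace $P$ by $P\cup\{b\}$ in that cycle. All the other pieces are already pieces of $\cH$.
\end{proof}

Let $\mu(X)=\max\{\alpha(X),\sigma(X)+1\}$. By Lemma \ref{one} \textbf{(i)}, we have $2\rho(X)\le3\mu(X)-2$ if $X$ has one cell. With more cells we can save one more unit, and this saving will pay for a cycle.

\begin{lemma}\label{many}
If $X\subseteq U$ has at least two cells, then $2\rho(X)\le3\mu(X)-3$.
\end{lemma}

\begin{proof}[\bf Proof]
We use induction on $|X|$. In this proof, cells and gates are those of $X$.

Given a nonempty union $Y$ of cells, we mark the cells in $Y$ and \textit{process} $Y$. At the start, all vertices are unused. To process a set, we repeat the following step as long as one of its unused vertices $b$ is an apex of the gate of an unmarked cell. We mark that cell and process it. Afterwards, let $Z$ be the set of its unused vertices. If $Z\ne\emptyset$, we record the set $T\in\{Z,Z\cup\{b\}\}$ given by Lemma \ref{one} \textbf{(ii)}, and we declare $b$ used if $b\in T$. Note that a vertex can become used only in a step that it has started, so no vertex is used twice.

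Let $T_1,\dots,T_s$ be the recorded sets, and let $Z_1,\dots,Z_s$ be the corresponding sets $Z$. Let $Y'$ be the set of unused vertices of $Y$, and let $R$ be the union of the unmarked cells. Then $Y',T_1,\dots,T_s,R$ partition $X$, and $2\rho(T_i)\le3\sigma(Z_i)-1$ for each $i$. Moreover,
\begin{equation}\label{noapex}
\text{no vertex of $Y'\cup Z_1\cup\dots\cup Z_s$ is an apex of a gate in $R$.}
\end{equation}
If $s=0$, then no vertex is used and no cell outside $Y$ is marked, so $Y'=Y$ and $R=X\setminus Y$.

Call $Y$ a \textit{source} if $Y\ne X$ and no gate in $Y$ has an apex in $X\setminus Y$.

\smallskip
CASE 1. There is a source $Y$. We run the procedure from $Y$ and put
$$t=\alpha(Y')+\sum_{i=1}^s\sigma(Z_i)+\alpha(R).$$
Take independent subsets of $Y'$ and of $R$, and an independent subset of each $Z_i$ that contains no gate. Their union is independent, by (\ref{noapex}) and because $Y$ is a source. Hence $t\le\alpha(X)$.

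Let $m$ be the number of nonempty sets among $Y',T_1,\dots,T_s,R$. By (\ref{ih}), we have $2\rho(X)\le3t-m$, so we are done if $t<\mu(X)$. Otherwise $t=\mu(X)>\sigma(X)$. Then one of the sets $Y'$ and $R$, say $L$, satisfies $\alpha(L)>\sigma(L)$, and so $\mu(L)=\alpha(L)$. We have $m\ge2$, since either $s\ge1$ or both $Y'$ and $R$ are nonempty. By induction or by Lemma \ref{one} \textbf{(i)}, $2\rho(L)\le3\alpha(L)-2$. Thus $2\rho(X)\le3t-m-1\le3\mu(X)-3$.

\smallskip
CASE 2. There is no source. Then every cell has a gate with an apex in another cell, and every cell contains an apex of the gate of another cell. We run the procedure from a single cell $Y$, so $s\ge1$. This time we put
$$t=\sigma(Y')+\sum_{i=1}^s\sigma(Z_i)+\alpha(R).$$
Again $t\le\alpha(X)$ by (\ref{noapex}). Lemma \ref{one} \textbf{(i)}, applied to $Y'$, gives $2\rho(X)\le3t+1-s\le3t$. So we are done if $t<\mu(X)$.

Otherwise $t=\mu(X)>\sigma(X)$, and hence $\alpha(R)>\sigma(R)$. Then $2\rho(R)\le3\alpha(R)-2$, and by induction even $2\rho(R)\le3\alpha(R)-3$ if $R$ has at least two cells. This gives $2\rho(X)\le3t-3$, unless $s=1$ and $R$ is a single cell.

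In the remaining case at most one vertex is used. Every cell has at least two vertices, so every marked cell other than $Y$ yields a recorded set. Thus $X$ has exactly three cells. The gate of $R$ has an apex in $X\setminus R$, and by (\ref{noapex}) every such apex is used. So $Y$ contains a vertex that is an apex of both other gates, and for one of these gates it is the only apex in $X$ outside the cell of that gate.

This cannot happen for all three choices of $Y$, because then each gate would have an apex in each of the other two cells. A suitable choice of $Y$ therefore completes the proof.
\end{proof}

Now we are ready to prove our main theorem.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ be a longest path in the counterexample $\cH$, with blocks $B_1,\dots,B_\ell$, and put $a=v_0$. We have $\ell\ge1$, as otherwise $\{a\}$ would be good. Every hyperedge containing $a$ meets $B_1\cup\dots\cup B_\ell$, since the path cannot be extended.

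Call an index $j\ge2$ \textit{closed} if some path from $a$ avoids $B_1\cup\dots\cup B_{j-1}$ and meets $B_j$ in exactly one vertex, which lies in its last block. Such a path forms a cycle together with $e_1,\dots,e_j$. Let $i$ be the largest closed index, and let $C$ be the vertex set of a corresponding cycle. If no index is closed, let $i=1$ and $C=e_1$. Put
$$W=e_1\cup\dots\cup e_i,\qquad U=V\setminus W,\qquad\cH'=\cH[U\cup\{a\}].$$
Then $C$ is a piece that contains $W$. From now on, gates are the gates of $\cH'$ with respect to $a$.

\begin{clm}\label{red}
Every hyperedge of $\cH'$ that contains $a$ consists of $a$ and a gate.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Suppose that a path from $a$ in $\cH'$ meets some $B_j$, and choose $j$ smallest. Then $j>i$, so $j$ is not closed. Hence the first hyperedge of the path that meets $B_j$ meets it in two vertices. This shows that $B_j$ is a pair and a block of the path.

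In particular, every hyperedge $f\ni a$ of $\cH'$ has the form $\{a\}\cup B_k$ with $|B_k|=2$. Suppose that $B_k$ is not a gate. Then there is a path $Q$ from $a$ in $\cH'$ that meets $B_k$ only in its endvertex. Let $j$ be the smallest index such that $Q$ meets $B_j$. By the previous paragraph, $B_j$ is a block of $Q$. So $j<k$, and $B_j$ is not the last block of $Q$.

Now start with $f$ and follow $Q$ backwards until we first reach $B_j$. This is a path from $a$ in $\cH'$ that avoids $B_1\cup\dots\cup B_{j-1}$ and meets $B_j$ in only one vertex, a contradiction.
\end{proof}

Apply Lemma \ref{gates} to $\cH'$, and delete $a$ from its cell. Add the set of vertices of $\cH'$ that lie on no path from $a$ as a further cell, and discard empty cells. This gives a cell system on $U$. Put $\sigma=\sigma(U)$. By Claim \ref{red}, the vertex $a$ extends every independent subset of $U$ that contains no gate. Hence $\alpha\ge\sigma+1$.

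\begin{clm}\label{single}
The set $U$ is a single cell, it has a gate $P$ disjoint from $C$, and $\alpha(U)=\alpha=\sigma+1$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Let $X=V\setminus C\subseteq U$. Since $\cH$ is a counterexample, $2+2\rho(X)\ge3\alpha$. In particular, $X\ne\emptyset$. We have $\mu(X)\le\alpha$, so $X$ has only one cell by Lemma \ref{many}. Lemma \ref{one} \textbf{(i)} now gives $\sigma(X)\ge\alpha-1$. Thus $\sigma(X)=\sigma=\alpha-1$, and $U$ has no other cell.

As $C$ is not good, we have $\alpha(X)=\alpha>\sigma(X)$. So $X$ contains a gate, and $\alpha(U)=\alpha$.
\end{proof}

Thus $P$ is the only gate, every vertex of $U$ lies on a path from $a$ in $\cH'$, and every nontrivial path from $a$ in $\cH'$ starts with $P\cup\{a\}$. We have $\alpha(U\setminus P)\le\sigma$. Equality holds here, since otherwise the union of the two pieces $C$ and $P$ would be good.

Let $N$ be the set of vertices $y\in W$ that lie in a hyperedge $\{y\}\cup S$ with $S\subseteq U$ and $S\ne P$. Put $M=W\setminus N$. Note that $a\in M$ by Claim \ref{red}.

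\begin{clm}\label{pairs}
\textbf{(i)} Every vertex of $M$ is an apex of $P$.

\textbf{(ii)} Let $y,y'\in M$ be distinct, and let $J\subseteq U\setminus P$ be an independent set of size $\sigma$. Then $\{y,y'\}$ is a hyperedge or has an apex in $J$.

\textbf{(iii)} There is no $b\in M$ such that both $W$ and $W\setminus\{b\}$ are pieces.
\end{clm}

\begin{proof}[\bf Proof of Claim]
A vertex $y\in M$ cannot be added to an independent set of size $\alpha$ in $U$. So it lies in a hyperedge $\{y\}\cup S$ with $S\subseteq U$, and necessarily $S=P$. This proves \textbf{(i)}.

The set $J\cup\{y,y'\}$ has $\alpha+1$ vertices, so it contains a hyperedge. By the definition of $M$, this hyperedge contains both $y$ and $y'$. This proves \textbf{(ii)}.

Finally, suppose that $b$ is as in \textbf{(iii)}. By \textbf{(i)} and Lemma \ref{one} \textbf{(ii)}, we have $2\rho(T)\le3\sigma-1$ for $T=U$ or for $T=U\cup\{b\}$. In both cases $V\setminus T$ is a piece. Hence $2\rho(\cH)\le3\sigma+1=3\alpha-2$, a contradiction.
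\end{proof}

A \textit{tour} is a cycle that contains a hyperedge $P\cup\{s\}$, where $s\in M$ and $s$ also lies in another hyperedge of the cycle.

\begin{clm}\label{tour}
There is no tour $D$ such that $W\setminus V(D)$ is a subset of $M$ of size at most two.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Choose such a tour with $W\setminus V(D)$ as small as possible. If $W\subseteq V(D)$, then $V(D)$ is good, because $\alpha(U\setminus P)=\alpha-1$. So we may take $y\in W\setminus V(D)$.

Suppose that there is a hyperedge $h$ that is either $\{y,s\}$, or $\{y,s,v\}$ with $v\in U\setminus V(D)$. Then we can replace $P\cup\{s\}$ by the two hyperedges $P\cup\{y\}$ and $h$. The result is a tour that covers more of $W$, which is impossible.

Hence, by Claim \ref{pairs} \textbf{(ii)}, every independent set of size $\sigma$ in $U\setminus P$ meets $V(D)$. Therefore $\alpha(U\setminus V(D))\le\alpha-2$. The same statement shows that any two vertices of $M$ lie in a common hyperedge, so $W\setminus V(D)$ is a piece. Thus $V(D)\cup W$ is a good set made of two pieces, a contradiction.
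\end{proof}

We construct tours in the following way. Let $\Lambda$ be a path of positive length in $\cH[W]$ from some $s\in M$ to a vertex $y$. Let $g$ be a hyperedge that meets $\Lambda$ only in $y$, and for which $S=g\cap U$ is neither empty nor equal to $P$. Since $S$ is not a gate, some path from $a$ in $\cH'$ meets $S$ in exactly one vertex, which lies in its last block. Replace the first hyperedge $P\cup\{a\}$ of this path by $P\cup\{s\}$. Together with $g$ and $\Lambda$, we obtain a tour that covers $\Lambda$ and $g$. We call it a tour \textit{along $\Lambda$}.

There are two ways in which we shall obtain $g$. If $y\in N$, it exists by the definition of $N$. If $y'\in W$ is not on $\Lambda$ and $\{y,y'\}$ has an apex $v\in U\setminus P$, we can take $g=\{y,y',v\}$.

First, $B_i\subseteq M$. Otherwise we could end $e_1,\dots,e_i$ at a vertex of $N$, and a tour along this path would cover $W$, contrary to Claim \ref{tour}. If $i=1$, then $W=e_1$ and $W\setminus\{a\}$ are pieces, contrary to Claim \ref{pairs} \textbf{(iii)}. Thus $i\ge2$. We also have $B_{i-1}\subseteq M$, since otherwise a tour along $e_1,\dots,e_{i-1}$ would miss no vertex of $W$ outside $B_i$.

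Let $b\in B_i$. If $\{a,b\}$ or $\{v_{i-1},b\}$ had an apex in $U\setminus P$, then we would get a tour along $e_1,\dots,e_{i-1}$, traversed from $v_{i-1}$ to $a$ or from $a$ to $v_{i-1}$, respectively. This contradicts Claim \ref{tour} again. By Claim \ref{pairs} \textbf{(ii)}, it follows that
\begin{equation}\label{edges}
\text{$\{a,b\}$ and $\{v_{i-1},b\}$ are hyperedges for every $b\in B_i$.}
\end{equation}
In particular, $e_1,\dots,e_i,\{v_i,a\}$ is a cycle, so $W$ is a piece.

\smallskip
CASE 1. $N\ne\emptyset$. Let $j$ be the largest index for which $B_j$ contains a vertex $y\in N$. Then $j\le i-2$ and $B_{j+1}\subseteq M$. The hyperedges
$$e_{j+2},\dots,e_i,\{v_i,a\},e_1,\dots,e_j$$
form a path from $v_{j+1}$ to $y$. A tour along it misses no vertex of $W$ outside $B_{j+1}\setminus\{v_{j+1}\}$. This contradicts Claim \ref{tour}.

\smallskip
CASE 2. $N=\emptyset$. Then $M=W$, so $W\setminus\{v_i\}$ is not a piece by Claim \ref{pairs} \textbf{(iii)}. If $B_i=\{b,v_i\}$ with $b\ne v_i$, then by (\ref{edges}) the hyperedges $e_1,\dots,e_{i-1},\{v_{i-1},b\},\{b,a\}$ form a cycle on $W\setminus\{v_i\}$. Hence $B_i=\{v_i\}$.

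We have $i\ge3$, since otherwise $W\setminus\{v_i\}=e_1$. Moreover, $\{a,v_{i-1}\}$ is not a hyperedge, since it would close $e_1,\dots,e_{i-1}$ into a cycle on $W\setminus\{v_i\}$. By Claim \ref{pairs} \textbf{(ii)}, this pair has an apex $v\in U\setminus P$.

Take a tour along the path $e_{i-2},\dots,e_1$ from $v_{i-2}$ to $a$, with $g=\{a,v_{i-1},v\}$. It covers all of $W$ except $v_i$ and at most one vertex of $B_{i-1}$. This contradicts Claim \ref{tour} and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGHMZ} X. Cheng, D. Gerbner, H. Hama Karim, S. Miao, J. Zhou, The Tur\'an number of Berge paths, arXiv:2602.17946 (2026).

\bibitem{EGM} B. Ergemlidze, E. Gy\H{o}ri, A. Methuku, A note on the linear cycle cover conjecture of Gy\'arf\'as and S\'ark\"ozy, \textit{Electron. J. Combin.} 25(2) (2018) P2.29; arXiv:1609.04761.

\bibitem{GaGrSi} F. Galliot, S. Gravier, I. Sivignon, $(k-2)$-linear connected components in hypergraphs of rank $k$, \textit{Discrete Math. Theor. Comput. Sci.} 25 (2023).

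\bibitem{Gy} A. Gy\'arf\'as, Vertex covers by monochromatic pieces -- a survey of results and problems, \textit{Discrete Math.} 339 (2016) 1970--1977.

\bibitem{GGS} A. Gy\'arf\'as, E. Gy\H{o}ri, M. Simonovits, On 3-uniform hypergraphs without linear cycles, \textit{J. Comb.} 7 (2016) 205--216.

\bibitem{GS} A. Gy\'arf\'as, G. N. S\'ark\"ozy, Monochromatic loose-cycle partitions in hypergraphs, \textit{Electron. J. Combin.} 21(2) (2014) P2.36.

\bibitem{GKL} E. Gy\H{o}ri, G. Y. Katona, N. Lemons, Hypergraph extensions of the Erd\H{o}s-Gallai theorem, \textit{European J. Combin.} 58 (2016) 238--246.

\bibitem{Po} L. P\'osa, On the circuits of finite graphs, \textit{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963) 355--361.

\bibitem{SS} M. Simonovits, E. Szemer\'edi, Embedding graphs into larger graphs: results, methods, and problems, arXiv:1912.02068 (2019).

\end{thebibliography}

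\end{document}
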